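\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
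\newcommand{\wW}{\widetilde{W}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ampc}{\mathrm{Amp}^{\mathrm{cyl}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non-cylindrical ample divisors on smooth Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cheltsov, Park, Prokhorov and Zaidenberg conjectured that a Fano variety with an anticanonical polar cylinder has an $H$-polar cylinder for every ample $\mathbb{Q}$-divisor $H$.
We give smooth counterexamples in every dimension $n \ge 7$.
For $n=10$ and $n \ge 12$ they can be taken to be blow-ups of $\mathbb{P}^n$ along smooth complete intersections of codimension two.
In each example we determine all cylindrical ample divisors.
\end{abstract}

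\maketitle

We fix an algebraically closed field $\bk$ of characteristic $0$. Varieties are defined over $\bk$ unless another ground field is named.

\section{Introduction}\label{1}
A {\it cylinder} in a normal projective variety $X$ is an open subset $U \simeq \bA^1 \times Z$, where $Z$ is a variety.
Given an ample $\bQ$-divisor $H$, the cylinder is {\it $H$-polar} if $X \setminus U$ is the support of an effective $\bQ$-divisor $D \sim_{\bQ} H$.
Polar cylinders detect additive group actions on affine cones:
\begin{thm}[{\cite{KPZ13}}; see {\cite[Theorem 1.15]{CPPZ21}}]\label{KPZ}
Let $H$ be an ample Cartier divisor on a normal projective variety $X$.
The cone $\Spec \bigoplus_{j \ge 0} H^0(X,\sO_X(jH))$ carries a non-trivial $\bG_a$-action exactly when there is an $H$-polar cylinder in $X$.
\end{thm}
Write $\Amp(X)$ for the set of classes of ample $\bQ$-divisors on $X$, and put
\begin{align*}
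\Ampc(X) := \{ H \in \Amp(X) \mid X \text{ contains an $H$-polar cylinder} \}.
\end{align*}
Its elements are the {\it cylindrical ample divisors}.
To describe this set for a given Fano variety is \cite[Problem 1.33]{CPPZ21}.
Most of the work on this problem concerns surfaces.
The del Pezzo surfaces with at worst Du Val singularities that contain an anticanonical polar cylinder are classified in \cite{CPW16a,CPW16b}, and on these surfaces the polarization turns out to be irrelevant:
\begin{thm}\label{known}
Let $X$ be a del Pezzo surface with at worst Du Val singularities.
If $-K_X \in \Ampc(X)$, then $\Ampc(X) = \Amp(X)$.
\end{thm}
The smooth case is due to Cheltsov, Park and Won \cite{CPW17}.
The singular case is due to Sawahara in degree $\ge 3$ \cite{Saw25} and in degree $2$ \cite{Saw24}, and to Belousov and Viswanathan in degree $1$ \cite{BV25}.
See \cite{KSW26} for some non-Gorenstein surfaces.
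Cheltsov, Park, Prokhorov and Zaidenberg predicted the same behaviour in all dimensions:
\begin{conj}[{\cite[Conjecture 1.34]{CPPZ21}}]\label{conj}
A Fano variety $X$ satisfies $\Ampc(X) = \Amp(X)$ as soon as $-K_X \in \Ampc(X)$.
\end{conj}
We show that this conjecture fails for smooth Fano varieties, by computing $\Ampc(X)$ for $n$-dimensional varieties $X$ of the following two types. Here $m \ge 2$ is an integer.

\smallskip
\noindent{\bf Type I.}
Let $4 \le n \le 3m-2$.
The parameters are a form $F \in \bk[x_0,\dots,x_n]$ of degree $2m$ and two forms $G_1,G_2 \in \bk[x_1,\dots,x_n]$ of degree $2m+1$ that do not involve $x_0$.
We set
\begin{align*}
X := \{ s_1(x_1F+G_1) + s_2(x_2F+G_2) = 0 \} \subset \bP^1 \times \bP^n .
\end{align*}
For $a,b \in \bQ$, let $H_{a,b}$ be the restriction to $X$ of the class of bidegree $(a,b)$.

\smallskip
\noindent{\bf Type II.}
Let $5 \le n \le 2m-1$.
The parameter is a form $Q \in \bk[x_1,\dots,x_n]$ of degree $2m$.
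Let $Y \to \bP^{n-1}$ be the double cover $y^2=Q$.
We set
\begin{align*}
X := \{ t_1(x_1s_1+x_2s_2) + t_2(x_3s_1+x_4s_2) = 0 \} \subset \bP^1 \times \bP^1 \times Y .
\end{align*}
For $a,b,c \in \bQ$, let $H_{a,b,c}$ be the class on $X$ of degree $a$ in $s$, degree $b$ in $t$ and degree $c$ in $x$.

\smallskip
The main result is the following.
\begin{thm}\label{main}
Fix a type and integers $m,n$ in the corresponding range.
The assertions below hold whenever the coefficients of the parameters are algebraically independent over $\bQ$.
They also hold for a Zariski dense set of parameters with coefficients in $\overline{\bQ}$.
\begin{enumerate}
\item In type I, the variety $X$ is smooth and rational, $\rho(X)=2$, $-K_X = H_{1,n-2m}$, and
\begin{align*}
\Amp(X) = \{ H_{a,b} \mid a,b>0 \}, \qquad \Ampc(X) = \{ H_{a,b} \mid b>a>0 \}.
\end{align*}
\item In type II, the variety $X$ is smooth, $\rho(X)=3$, $-K_X = H_{1,1,n-m-1}$, and
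\begin{align*}
\Amp(X) &= \{ H_{a,b,c} \mid a,b,c>0 \}, \\
\Ampc(X) &= \{ H_{a,b,c} \mid a,b>0,\ c>\min\{a,b\} \}.
\end{align*}
\end{enumerate}
\end{thm}
Taking $m=n-3$ in type II and $m = \lfloor n/2 \rfloor -1$ in type I gives:
\begin{cor}\label{cor}
For every $n \ge 7$ there is a smooth Fano variety $X$ of dimension $n$ such that $-K_X \in \Ampc(X)$ and $\Amp(X) \setminus \Ampc(X)$ has non-empty interior.
In particular, Conjecture \ref{conj} is false.
If $n=10$ or $n \ge 12$, then $X$ can be chosen rational and of Picard number $2$.
\end{cor}
\begin{eg}
Take type I with $m=4$ and $n=10$.
Then $X$ is the blow-up of $\bP^{10}$ along a smooth intersection of two hypersurfaces of degree $9$, and $-K_X = H_{1,2}$.
By Theorem \ref{KPZ}, the affine cone over $(X,H_{1,2})$ has a non-trivial $\bG_a$-action, while the affine cone over $(X,H_{1,1})$ has none.
\end{eg}
\begin{rem}
Conjecture \ref{conj} is trivially true for Picard number one, so the Picard number in the last assertion of Corollary \ref{cor} is the least possible.
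We do not claim that the bounds on the dimension are optimal, and we prove nothing about the conjecture in dimensions $\le 6$.
\end{rem}
The cylinders in Theorem \ref{main} are explicit.
As in the constructions for surfaces in \cite{CPW17} and \cite[\S 4]{Saw25}, they come from writing $H$ as an effective divisor adapted to a ruling.
The difficulty is to exclude all other cylinders.
The usual obstruction comes from singularities of log pairs (see \cite[Theorem 1.26]{CPPZ21}).
We use reduction modulo $2$ instead.
Polar cylinders survive any reduction whose homogeneous coordinate ring remains a domain, however singular it is.
We choose a reduction that is birational to $W \times \bP^1$, where $W$ is one of the inseparable double covers studied by Koll\'ar \cite{Kol95}.
Such a variety has only one ruling, so its polar cylinders can be found by a degree count.
In type I we combine Mori's degeneration of a hypersurface to a double cover \cite[Example 4.3]{Mor75} with the degeneration of $\bP^n$ to a cone over a hypersurface.
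Totaro used the latter in \cite[\S 4]{Tot16} to study rationality in families.

Section \ref{2} states the results that we quote.
Section \ref{3} proves that polar cylinders specialize, and describes the cylinders in a variety ruled over one of Koll\'ar's covers.
Section \ref{4} proves the non-existence statement in characteristic $2$, which is Theorem \ref{thm(4)}.
Section \ref{5} constructs the cylinders and the reductions, and deduces Theorem \ref{main}.

\begin{conventions}
Varieties are integral.
A {\it Fano variety} is a normal projective variety whose anticanonical divisor is ample.
A graded ring $R = \bigoplus_{j \ge 0} R_j$ is {\it standard} over a ring $\Lambda$ if $R_0=\Lambda$ and $R$ is generated over $\Lambda$ by finitely many elements of degree $1$.
Let $R$ be a standard graded domain over an algebraically closed field.
Following \cite{CD24}, we call a non-zero homogeneous element $h \in R$ of positive degree {\it cylindrical} if $D_+(h) \simeq \bA^1 \times Z$ for an affine variety $Z$.

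A {\it place} of a rational function field $K(\zeta)$ in one variable is a discrete valuation ring of $K(\zeta)$ containing $K$.
We identify places with the closed points of $\bP^1_K$.
\end{conventions}

\begin{notation}
The symbols below are used throughout.
\begin{itemize}
\item $\kappa$: an algebraically closed field, of any characteristic unless specified.
\item $\kappa(X)$: the function field of a variety $X$ over $\kappa$.
\item $\rho(X)$: the Picard number; $\omega_V$: the canonical sheaf of a smooth variety $V$.
\item $\dv(\sigma)$: the zero divisor of a non-zero section $\sigma$ of a line bundle.
\item $D_+(h)$: the affine open subset of $\Proj R$ on which $h$ does not vanish.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{2}
An {\it exponential map} on a $\kappa$-algebra $R$ is the comorphism $\varphi : R \to R[\tau]$ of a $\bG_a$-action on $\Spec R$.
We write $\varphi(r) = \sum_{i \ge 0} \varphi_i(r)\tau^i$ and $\deg_{\varphi} r := \deg_{\tau} \varphi(r)$, and we denote the ring of invariants by $R^{\varphi}$.
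The local slice theorem holds in every characteristic:
\begin{lem}\label{slice}
Let $\varphi$ be a non-trivial exponential map on a $\kappa$-domain $R$.
Let $u \in R$ be such that $e := \deg_{\varphi} u$ is positive and as small as possible, and put $h := \varphi_e(u)$.
Then $h \in R^{\varphi}$, and $R[1/h]$ is the polynomial ring in $u$ over $R^{\varphi}[1/h]$.
\end{lem}
\begin{proof}
See \cite[\S 2]{CML05} or \cite[\S 4]{Kur17}.
\end{proof}
Next we state Koll\'ar's theorem on differential forms, in the two cases that we need.
\begin{lem}\label{kollar}
Suppose that $\kappa$ has characteristic $2$, and let $m \ge 2$ and $v \ge 3$.
Let $V$ be either $\bP^v_{\kappa}$ or a general hypersurface of degree $m$ in $\bP^{v+1}_{\kappa}$.
Let $Q$ be a general form of degree $2m$, and let $W \to V$ be the double cover $y^2=Q$.
Then:
\begin{enumerate}
\item $W$ is a variety with isolated singularities, and blowing them up gives a resolution $\wW \to W$.
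\item The pull-back of $\omega_V(2m)$ to $\wW$ is isomorphic to a subsheaf of $\Omega^{v-1}_{\wW}$.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite[Theorem V.5.11 and its proof]{Kol96}.
The two cases are spelled out in the proofs of \cite[Theorem 3.7]{CTP16} and \cite[Theorem 2.1]{Tot16}.
\end{proof}
Here ``general'' means that $V$ is smooth and that the critical points of $Q$ on $V$ are non-degenerate (almost non-degenerate if $v$ is odd).
These conditions hold on a dense open set of coefficients that is defined over $\overline{\bF}_2$.

We also use two facts from commutative algebra.
\begin{lem}\label{algebra}
The following assertions hold:
\begin{enumerate}
\item Let $I=(f_1,f_2)$ be an ideal of height two in a Cohen--Macaulay domain $B$.
Then $f_1,f_2$ is a regular sequence, and the substitution $(w_1,w_2) \mapsto (f_2,-f_1)$ induces an isomorphism of graded $B$-algebras
\begin{align*}
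B[w_1,w_2]/(w_1f_1+w_2f_2) \simeq \bigoplus_{k \ge 0} I^k .
\end{align*}
In particular, the ring on the left is a domain.
\item Let $A$ be a positively graded complete intersection $\kappa$-domain whose singular locus has codimension $\ge 4$. Then $A$ is factorial.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the sequence is regular by unmixedness, and the isomorphism is the usual presentation of its Rees algebra \cite[\S 5.5]{HS06}.
In (2), the ring $A$ is normal, and its localization $A_{\mathfrak{m}}$ at the irrelevant ideal is factorial by \cite[XI, Corollaire 3.14]{SGA2}.
Finally $\Cl(A) \simeq \Cl(A_{\mathfrak{m}})$ by \cite[\S 10]{Fos73}.
\end{proof}

\section{Observations on cylindrical elements}\label{3}
\subsection{Specialization of polar cylinders}\label{3-1}
The next proposition is an analogue, for polar cylinders, of Matsusaka's theorem that ruledness specializes \cite[Theorem IV.1.6]{Kol96}.
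Its proof passes between cylinders and homogeneous $\bG_a$-actions as in \cite{KPZ13}.
The rescaling in Step 2 is a valuative form of the homogenization of $\bG_a$-actions in \cite{DHM01}.
\begin{prop}\label{special}
Let $\fo$ be a valuation ring with fraction field $\bk$ and residue field $\kappa$.
Let $\sR$ be a standard graded $\fo$-algebra all of whose graded pieces are free.
Assume that $\sR_{\kappa} := \sR \otimes_{\fo} \kappa$ is a domain and that $X := \Proj(\sR \otimes_{\fo} \bk)$ is smooth.
If $X$ contains an $\sO_X(1)$-polar cylinder, then $\sR_{\kappa}$ has a cylindrical element.
\end{prop}
\begin{proof}
Put $\sR_{\bk} := \sR \otimes_{\fo} \bk$.
Every non-zero element of $\sR_{\bk}$ has a scalar multiple that lies in $\sR$ and has non-zero reduction.
Hence $\sR_{\bk}$ is a domain as well.

\smallskip
{\it Step 1: a derivation of $\sR_{\bk}$.}
Let $U \simeq \bA^1 \times Z$ be the given cylinder.
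Since $(\sR_{\bk})_k = H^0(X,\sO_X(k))$ for $k \gg 0$, we have $U = D_+(g)$ for a homogeneous $g \in \sR_{\bk}$ of positive degree.
Thus $U$ and $Z$ are smooth and affine, and $\sO_X(1)|_U$ is the pull-back of a line bundle $\sL$ on $Z$.
It follows that
\begin{align*}
\sR_{\bk}[1/g] = \bigoplus_{j \in \bZ} H^0(U,\sO_X(j)) = C[\xi], \qquad C := \bigoplus_{j \in \bZ} H^0(Z,\sL^{\otimes j}),
\end{align*}
where $\xi$ is the coordinate of $\bA^1$ and has degree $0$.
The unit $g$ lies in $C$.
For $N \gg 0$, the derivation $\partial := g^N \partial/\partial \xi$ maps the finitely many generators of $\sR_{\bk}$ into $\sR_{\bk}$.
So $\partial$ is a non-zero locally nilpotent derivation of $\sR_{\bk}$, homogeneous of degree $d := N \deg g > 0$.

\smallskip
{\it Step 2: reduction of the action.}
Let $\nu$ be the valuation of $\fo$; its value group is divisible.
Choose a homogeneous $\fo$-basis of $\sR$, and let $r_1,\dots,r_l$ be its members of degree $1$.
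Consider the pairs $(i,c)$ such that $i \ge 1$ and $c \in \bk$ is a non-zero coordinate of one of the elements $\partial^i(r_k)/i!$.
They form a finite non-empty set.
Take a pair $(i_0,c_0)$ that minimizes $\nu(c)/i$, and take $\lambda \in \bk$ with $\lambda^{i_0}c_0=1$.
Then $\lambda^i c \in \fo$ for every pair $(i,c)$.

Consequently the homomorphism $\exp(\tau\lambda\partial) : \sR_{\bk} \to \sR_{\bk}[\tau]$ maps each $r_k$, and hence all of $\sR$, into $\sR[\tau]$.
Its reduction $\varphi$ is an exponential map on $\sR_{\kappa}$.
It is non-trivial because $\lambda^{i_0}c_0=1$, and $\varphi_i$ is homogeneous of degree $id$ for each $i$.

\smallskip
{\it Step 3: a cylinder in $\Proj \sR_{\kappa}$.}
By homogeneity, $\sR_{\kappa}^{\varphi}$ is a graded subring, and $\deg_{\varphi} r$ is the maximum of $\deg_{\varphi}$ over the homogeneous components of $r$.
So we may take $u$ in Lemma \ref{slice} to be homogeneous.
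Then $h = \varphi_e(u)$ is homogeneous of degree $\deg u + ed > 0$, and
\begin{align*}
\sR_{\kappa}[1/h] = C'[u], \qquad C' := \sR_{\kappa}^{\varphi}[1/h].
\end{align*}
The quotient by $u$ gives a graded homomorphism $\sR_{\kappa} \to C'$ that sends $h$ to a unit.
Since $h$ lies in the ideal generated by $(\sR_{\kappa})_1$, the ring $C'$ has a non-zero element $w$ of degree $1$.
Write $w = h'/h^i$ with $h' \in \sR_{\kappa}^{\varphi}$ homogeneous.
Then $\sR_{\kappa}[1/(hh')] = C'[1/w][u]$.
The degree zero part of this ring is the polynomial ring in $u/w^{\deg u}$ over $C'[1/w]_0$.
Therefore $hh'$ is cylindrical.
\end{proof}

\subsection{Varieties ruled over Koll\'ar's covers}\label{3-2}
In this subsection $W \to V$ is as in Lemma \ref{kollar}, and we assume that $\omega_V(2m)$ is ample.
We put $K := \kappa(W)$ and let $\zeta$ be a variable.
Koll\'ar's proof that $W$ is not separably uniruled also shows that $W \times \bP^1$ has only one ruling:
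\begin{lem}\label{ruling}
Suppose that $K(\zeta) = K'(u)$, where $K'$ is a subfield containing $\kappa$ and $u$ is transcendental over $K'$.
Then $K'=K$.
\end{lem}
\begin{proof}
Let $Z$ be a smooth variety with function field $K'$.
The inclusion $K \subset K'(u)$ defines a dominant rational map $\psi : Z \times \bP^1 \dashrightarrow \wW$, which is separable because $K(\zeta)/K$ is.
Its indeterminacy locus has codimension $\ge 2$, so $\psi$ is a morphism after shrinking $Z$.

Let $\sM \subset \Omega^{v-1}_{\wW}$ be the line bundle of Lemma \ref{kollar} (2).
By separability, the map $\psi^{\ast}\sM \to \Omega^{v-1}_{Z \times \bP^1}$ is non-zero.
Hence it is non-zero on a general fiber $\Gamma$ of $Z \times \bP^1 \to Z$.
The restriction of $\Omega^{v-1}_{Z \times \bP^1}$ to $\Gamma \simeq \bP^1$ is a sum of copies of $\sO$ and $\sO(-2)$, so $\deg (\psi^{\ast}\sM|_{\Gamma}) \le 0$.
But $\sM$ is the pull-back of an ample line bundle on $W$.
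Thus the image of $\Gamma$ in $W$ is a point, and $Z \times \bP^1 \to W$ factors through $Z$.

This means that $K \subset K'$.
The two fields have the same transcendence degree over $\kappa$, and $K$ is algebraically closed in $K(\zeta)$.
Hence $K=K'$.
\end{proof}
\begin{lem}\label{places}
Let $R$ be a standard graded $\kappa$-domain such that $\Proj R$ has function field $K(\zeta)$, and let $h \in R$ be cylindrical.
Then:
\begin{enumerate}
\item Exactly one place of $K(\zeta)$, denoted $\wp(h)$, has its center on $\Proj R$ outside $D_+(h)$. Its residue field is $K$.
\item The center of every other place has codimension one in $\Proj R$.
\item There are two linearly independent cylindrical elements $h_1,h_2 \in R$ of the same degree with $\wp(h_1)=\wp(h_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $D_+(h) = \Spec C[u]$, with $u$ transcendental over $C$.
By Lemma \ref{ruling}, the fraction field of $C$ is $K$.
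A place has its center in $D_+(h)$ if and only if it contains $C[u]$.
The pole of $u$ does not contain $C[u]$, and its residue field is $K$.
Every other place is a localization of $K[u]$, and hence the local ring of $C[u]$ at a prime of height one.
This proves (1) and (2).

For (3), take $c \in C \setminus \kappa$ and write $c = h'/h^i$ with $h' \in R$ homogeneous.
Put $h_1 := h^{i+1}$ and $h_2 := hh'$.
Then $h_2/h_1=c$, $D_+(h_1) = \Spec C[u]$ and $D_+(h_2) = \Spec C[1/c][u]$.
So both elements are cylindrical, and $\wp(h_1)=\wp(h_2)$ is the pole of $u$.
\end{proof}

\section{Cylinders in some singular varieties of characteristic two}\label{4}
In this section $\kappa$ has characteristic $2$.
For each type we take $m$ and $n$ in the range given in \S \ref{1}, and we define rings $A \subset B \subset S$ as follows.

\smallskip
\noindent{\bf Type I.}
Let $P,Q \in \kappa[x_0,\dots,x_n]$ be forms of degrees $m$ and $2m$, and let $G_1,G_2 \in \kappa[x_1,\dots,x_n]$ be forms of degree $2m+1$.
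We call these data {\it admissible} if $V := \{P=0\}$ and $Q$ are general in the sense of Lemma \ref{kollar}, and $\{P=x_1=x_2G_1=0\}$ has codimension $3$ in $\bP^n_{\kappa}$.
Put
\begin{align*}
&A := \kappa[x_0,\dots,x_n,y]/(P,\ y^2-Q), && B := A[z], \\
&f_1 := x_1z+G_1, \quad f_2 := x_2z+G_2, && S := B[s_1,s_2]/(s_1f_1+s_2f_2).
\end{align*}
We give $s_i$, $x_i$, $y$, $z$ the degrees $(1,0)$, $(0,1)$, $(0,m)$, $(0,2m)$, and we set
\begin{align}\label{DeltaI}
\Delta := x_2G_1-x_1G_2 = x_2f_1-x_1f_2 .
\end{align}

\noindent{\bf Type II.}
Let $V := \bP^{n-1}_{\kappa}$.
We call a form $Q \in \kappa[x_1,\dots,x_n]$ of degree $2m$ {\it admissible} if it is general in the sense of Lemma \ref{kollar}.
Put
\begin{align*}
&A := \kappa[x_1,\dots,x_n,y]/(y^2-Q), && B := A[s_1,s_2], \\
&f_1 := x_1s_1+x_2s_2, \quad f_2 := x_3s_1+x_4s_2, && S := B[t_1,t_2]/(t_1f_1+t_2f_2).
\end{align*}
We give $s_i$, $t_i$, $x_i$, $y$ the degrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(0,0,m)$, and we set
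\begin{align}\label{DeltaII}
\Delta := x_1x_4-x_2x_3, \qquad \text{so that} \qquad \Delta s_1 = x_4f_1-x_2f_2, \quad \Delta s_2 = x_1f_2-x_3f_1 .
\end{align}

Let $\bd=(a,b)$ in type I and $\bd=(a,b,c)$ in type II, where all entries are positive multiples of $2m$, and put $R := \bigoplus_{j \ge 0} S_{j\bd}$.
This section is devoted to the following result.
\begin{thm}\label{thm(4)}
For admissible data, $R$ is a standard graded $\kappa$-domain.
It has no cylindrical element if $b \le a$ in type I, or if $c \le \min\{a,b\}$ in type II.
\end{thm}
We prove the first assertion in \S \ref{4-1}, and the second in \S \ref{4-2} and \S \ref{4-3}.
The data are assumed to be admissible from now on.

\subsection{The ruling of $\Proj R$}\label{4-1}
In both types, $\Proj A$ is the variety $W$ of Lemma \ref{kollar}, with $v=n-1$.
The ring $A$ is a complete intersection, hence Cohen--Macaulay, and it is a domain because $W$ is integral.
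The sheaf $\omega_V(2m)$ equals $\sO_V(3m-n-1)$ in type I and $\sO_V(2m-n)$ in type II.
It is ample by our bounds on $n$, so \S \ref{3-2} applies to $K=\kappa(W)$.

In type I, admissibility says that the ideal
\begin{align}\label{height}
(x_1,\Delta) = (x_1,x_2G_1) \subset A
\end{align}
has height two.
In particular $x_1 \ne 0$ and $\Delta \ne 0$ in $A$.
These two elements are also non-zero in type II, where $A$ contains $\kappa[x_1,\dots,x_n]$.
\begin{lem}\label{domain}
The ideal $I := (f_1,f_2) \subset B$ has height two, and $R$ is a standard graded $\kappa$-domain.
\end{lem}
\begin{proof}
Suppose that a prime $\mathfrak{p}$ of height one contains $I$.
Then $\Delta \in \mathfrak{p}$.
In type I this follows from \eqref{DeltaI}.
In type II it follows from \eqref{DeltaII}, as $\mathfrak{p}$ cannot contain both $s_1$ and $s_2$.
Hence $\mathfrak{p} = \mathfrak{q}B$ for a prime $\mathfrak{q} \subset A$ of height one.
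All coefficients of $f_1$ and $f_2$ then lie in $\mathfrak{q}$; in particular $x_1,x_2 \in \mathfrak{q}$.
This is impossible, since $(x_1,x_2) \subset A$ has height two (in type I it contains the ideal \eqref{height}).
So $I$ has height two, and $S$ and $R$ are domains by Lemma \ref{algebra} (1).

The variables $x_i$, $y$, $z$ have weights $1$, $m$, $2m$.
Thus any monomial in them whose weight is divisible by $2m$ is a product of monomials of weight $2m$.
It follows that every monomial of multidegree $j\bd$ is a product of $j$ monomials of multidegree $\bd$.
Hence $R$ is standard.
\end{proof}
The variety $\Proj R$ is cut out by the equations of $S$ in $\bP^1 \times \bP(1^{n+1},m,2m)$ in type I, and in $\bP^1 \times \bP^1 \times \bP(1^n,m)$ in type II.
For a multihomogeneous $h \in S$, let $\hat{h} \in B$ be the result of substituting $(f_2,-f_1)$ for $(s_1,s_2)$ in type I, and for $(t_1,t_2)$ in type II.
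If $h$ has degree $k$ in the substituted variables, then $\hat{h} \in I^k$.
By Lemma \ref{algebra} (1), the map $h \mapsto \hat{h}$ is injective on each graded piece of $S$.
The same lemma shows that the function field of $\Proj R$ is $K(\zeta)$, where
\begin{align*}
\zeta := z/x_1^{2m} \ \text{ in type I}, \qquad \zeta := s_1/s_2 \ \text{ in type II}.
\end{align*}
Setting $x_1=1$, we regard $f_1$, $f_2$ and $\hat{h}$ as polynomials in $\zeta$ over $K$ in type I, and as binary forms over $K$ in type II.
\begin{lem}\label{zeros}
Let $h \in R$ be non-zero and homogeneous of positive degree, and let $\wp$ be a place of $K(\zeta)$.
In type I, assume that $\wp$ is not the pole of $\zeta$.
Then the center of $\wp$ lies outside $D_+(h)$ if and only if $\hat{h}$ vanishes at $\wp$.
\end{lem}
\begin{proof}
Write the generic point of $\Proj R$ in homogeneous coordinates with $x_1=1$ and with $(f_2,-f_1)$ in place of the substituted variables.
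In type II, also scale $(s_1,s_2)$ so that both entries are regular at $\wp$ and one of them equals $1$.
All coordinates are then regular at $\wp$.
Since $\Delta$ is a non-zero element of $K$, formulas \eqref{DeltaI} and \eqref{DeltaII} show that $f_1$ and $f_2$ do not both vanish at $\wp$.
So the values of the coordinates at $\wp$ are homogeneous coordinates of its center.
The value of $h$ on these coordinates is the value of $\hat{h}$ at $\wp$.
\end{proof}

\subsection{Case of type I}\label{4-2}
\begin{lem}\label{caseI}
In type I, if $b \le a$, then $R$ has no cylindrical element.
\end{lem}
\begin{proof}
Suppose that $h \in R$ is cylindrical, and let $(\alpha,\beta)$ be its bidegree in $S$.
Then $\beta \le \alpha$, and $\hat{h}$ is a non-zero element of $I^{\alpha}$ of weight $\beta+(2m+1)\alpha$.

The functions $x_i^{2m}/z$ and $y^2/z$ vanish at the pole of $\zeta$.
Hence the center of this place is contained in the curve $\bP^1 \times \{[0:\dots:0:1]\}$, and so has codimension $\ge n-1 \ge 2$.
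By Lemma \ref{places} (2), the pole of $\zeta$ is $\wp(h)$.
By Lemmas \ref{places} (1) and \ref{zeros}, the polynomial $\hat{h}$ has no zero on $\bA^1_K$.
In other words, $\hat{h}$ does not involve $z$, and $\hat{h} \in A \cap I^{\alpha}$.

Consider the $A$-algebra homomorphism $A[z] \to A[1/x_1]$ given by $z \mapsto -G_1/x_1$.
It sends $f_1$ to $0$ and $f_2$ to $-\Delta/x_1$, and it fixes $\hat{h}$.
Thus $x_1^N\hat{h} \in \Delta^{\alpha}A$ for some $N$.
The ideal \eqref{height} has height two, so $\Delta^{\alpha},x_1$ is a regular sequence.
Therefore $\Delta^{\alpha}$ divides $\hat{h}$ in $A$.
Comparing weights gives
\begin{align*}
\beta+(2m+1)\alpha \ge (2m+2)\alpha .
\end{align*}
Hence $\beta=\alpha$, and $\hat{h}$ is a scalar multiple of $\Delta^{\alpha}$.
So any two cylindrical elements of the same degree are proportional, which contradicts Lemma \ref{places} (3).
\end{proof}

\subsection{Case of type II}\label{4-3}
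\begin{lem}\label{caseII}
In type II, if $c \le \min\{a,b\}$, then $R$ has no cylindrical element.
\end{lem}
\begin{proof}
The ring $A$ has dimension $n \ge 5$, and its singular locus has dimension $\le 1$ by Lemma \ref{kollar} (1).
So $A$ is factorial by Lemma \ref{algebra} (2).

Suppose that $h \in R$ is cylindrical, and let $(\alpha,\beta,\gamma)$ be its multidegree in $S$.
Then $\gamma \le \min\{\alpha,\beta\}$.
The element $\hat{h} \in I^{\beta}$ is a form of degree $\alpha+\beta$ in $s_1,s_2$, with coefficients of weight $\beta+\gamma$ in $A$.
By Lemmas \ref{places} (1) and \ref{zeros}, its only zero on $\bP^1_K$ is the $K$-rational point $\wp(h)$.
This point is the zero of a form
\begin{align*}
\ell = p_1s_1+p_2s_2,
\end{align*}
where $p_1,p_2 \in A$ are coprime and homogeneous of a common weight $\delta$.
The form $\ell$ is determined by $\wp(h)$ up to a scalar.
By Gauss's lemma, $\hat{h} = g\,\ell^{\alpha+\beta}$ for a homogeneous $g \in A$, and
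\begin{align}\label{count}
\beta+\gamma = \deg g + \delta(\alpha+\beta).
\end{align}

Assume $\delta \ge 1$.
Then \eqref{count} gives $\deg g \le \gamma-\alpha \le 0$, so $g \in \kappa$.

Assume $\delta=0$, so that $p_1,p_2 \in \kappa$.
The substitution $(s_1,s_2) \mapsto (-x_2,x_1)$ sends $f_1$ to $0$ and $f_2$ to $\Delta$.
Hence $\Delta^{\beta}$ divides $g\,(p_2x_1-p_1x_2)^{\alpha+\beta}$ in $A$.
The irreducible quadric $\Delta$ and the non-zero linear form $p_2x_1-p_1x_2$ generate an ideal of height two in $\kappa[x_1,\dots,x_n]$, and hence in $A$.
Thus $\Delta^{\beta}$ divides $g$.
By \eqref{count} we have $\deg g = \beta+\gamma \le 2\beta$, so $g$ is a scalar multiple of $\Delta^{\beta}$.

In both cases $h$ is determined up to a scalar by its degree and by $\wp(h)$.
This contradicts Lemma \ref{places} (3).
\end{proof}
Lemmas \ref{domain}, \ref{caseI} and \ref{caseII} together prove Theorem \ref{thm(4)}.

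\section{Proof of Theorem \ref{main}}\label{5}
We return to the varieties $X$ over $\bk$ defined in \S \ref{1}.
As before, we put $\Delta := x_2G_1-x_1G_2$ in type I and $\Delta := x_1x_4-x_2x_3$ in type II.
We call the parameters {\it regular} if $X$ is smooth and, in addition, $\Delta \ne 0$ in type I and $Y$ is smooth in type II.
This is an open condition defined over $\bQ$.
\begin{lem}\label{geometry}
General parameters are regular.
For regular parameters, $\rho(X)$, $-K_X$ and $\Amp(X)$ are as stated in Theorem \ref{main}, and in type I the variety $X$ is rational.
\end{lem}
\begin{proof}
In type I, the hypersurfaces $X$ form a linear system.
Its base locus is the curve $\bP^1 \times \{o\}$, where $o := [1:0:\dots:0]$.
Along this curve, in the chart $x_0=1$, the differential of the equation is $F(o)(s_1dx_1+s_2dx_2)$.
It is non-zero if $F(o) \ne 0$.
So a general $X$ is smooth by Bertini's theorem, and clearly $\Delta \ne 0$ in general.
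For smooth $X$, the Grothendieck--Lefschetz theorem gives $\Pic(X) = \bZ H_{1,0} \oplus \bZ H_{0,1}$.
The projection $X \to \bP^n$ is the blow-up of the smooth complete intersection
\begin{align*}
\Sigma := \{x_1F+G_1 = x_2F+G_2 = 0\},
\end{align*}
so $X$ is rational.
The classes $H_{1,0}$ and $H_{0,1}$ are nef but not ample, and this determines $\Amp(X)$.

In type II, the equation of $X$ also defines a hypersurface $X' \subset \bP^1 \times \bP^1 \times \bP^{n-1}$.
It is a $\bP^{n-2}$-bundle over $\bP^1 \times \bP^1$, and $X$ is the double cover of $X'$ branched along $\{Q=0\}$.
By Bertini's theorem, $X$ and $Y$ are smooth for general $Q$.
In that case $\Pic(Y)$ is generated by $\sO_Y(1)$ \cite[Theorem 3.7]{Mor75}.
By the Grothendieck--Lefschetz theorem, the nef classes $H_{1,0,0}$, $H_{0,1,0}$, $H_{0,0,1}$ form a basis of $\Pic(X)$.
Over a point of $Y$ with $\Delta=0$ and $x_1 \ne 0$, the fiber of $X$ consists of two lines, on which $H_{a,b,c}$ has degrees $a$ and $b$.
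On a curve in a fiber of $X \to \bP^1 \times \bP^1$, its degree is a positive multiple of $c$.
This determines $\Amp(X)$.

In both types, $-K_X$ is given by adjunction.
\end{proof}
\begin{lem}\label{existence}
Let the parameters be regular.
\begin{enumerate}
\item In type I, $H_{a,b} \in \Ampc(X)$ if $b>a>0$.
\item In type II, $H_{a,b,c} \in \Ampc(X)$ if $a,b>0$ and $c>\min\{a,b\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), consider the effective $\bQ$-divisor
\begin{align*}
D := a \dv(s_1x_1+s_2x_2) + \frac{b-a}{2m+3} \dv(x_1\Delta) \sim_{\bQ} H_{a,b}.
\end{align*}
At a point of $X$ with $s_1x_1+s_2x_2=0$ we also have $s_1G_1+s_2G_2=0$, and hence $\Delta=0$.
Thus $\Supp(D) = \{x_1\Delta=0\}$.
Since $\Delta$ vanishes on $\Sigma$, the complement of $\Supp(D)$ is isomorphic to $\{x_1\Delta \ne 0\} \subset \bP^n$.
This open set is a cylinder with $\bA^1$-coordinate $x_0/x_1$, because $\Delta$ does not involve $x_0$.

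For (2), suppose first that $c>b$.
By the equation of $X$, the expressions
\begin{align*}
\frac{x_1t_1+x_3t_2}{s_2} = -\frac{x_2t_1+x_4t_2}{s_1}
\end{align*}
define a non-zero regular section $\sigma$ of $\sO_X(H_{-1,1,1})$.
Both numerators vanish at any zero of $\sigma$, and therefore so does $\Delta$.
Hence the effective $\bQ$-divisor
\begin{align*}
D := (a+b)\dv(s_1) + b\dv(\sigma) + \frac{c-b}{2}\dv(\Delta) \sim_{\bQ} H_{a,b,c}
\end{align*}
has support $\{s_1\Delta=0\}$.
Where $\Delta \ne 0$, the equation of $X$ determines $[t_1:t_2]$ from the other coordinates.
So $X \setminus \Supp(D) \simeq \bA^1 \times (Y \setminus \{\Delta=0\})$.
The case $c>a$ follows by exchanging $s$ with $t$ and $x_2$ with $x_3$.
\end{proof}
We now define the reductions.
Let $\fo$ be a valuation ring with fraction field $\bk$ and with residue field $\kappa$ of characteristic $2$.
We say that the parameters have {\it admissible reduction} at $\fo$ in the following situations:
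\begin{itemize}
\item In type I, there are forms $P$ and $Q$ of degrees $m$ and $2m$ with
\begin{align}\label{F}
F = \frac{P^2-4Q}{8},
\end{align}
such that $P,Q,G_1,G_2$ have coefficients in $\fo$ and reduce to admissible data.
\item In type II, the form $Q$ has coefficients in $\fo$ and reduces to an admissible form.
\end{itemize}
\begin{lem}\label{nonexistence}
Let the parameters be regular and have admissible reduction at some $\fo$.
Then every cylindrical ample divisor on $X$ is one of those listed in Lemma \ref{existence}.
\end{lem}
\begin{proof}
In type I, let $\sS$ be the quotient of $\fo[s_1,s_2,x_0,\dots,x_n,y,z]$ by the three elements
\begin{align*}
2y-P, \qquad 2z-y^2+Q, \qquad s_1(x_1z+G_1)+s_2(x_2z+G_2).
\end{align*}
In type II, let $\sS$ be the quotient of $\fo[s_1,s_2,t_1,t_2,x_1,\dots,x_n,y]$ by the two elements
\begin{align*}
y^2-Q, \qquad t_1(x_1s_1+x_2s_2)+t_2(x_3s_1+x_4s_2).
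\end{align*}
We grade $\sS$ as in \S \ref{4}.
Then $\sS \otimes_{\fo} \kappa$ is the ring $S$ attached there to the reduced data.
Moreover, $\sS \otimes_{\fo} \bk$ is the multihomogeneous coordinate ring of $X$.
Indeed, in type I the first two relations give $y=P/2$ and $z=F$ over $\bk$, by \eqref{F}.

The displayed elements form a regular sequence both over $\bk$ and over $\kappa$.
So the two fibers of $\sS$ have the same multigraded Hilbert function.
A finitely generated module over a local domain is free if its generic and special fibers have the same dimension.
Hence every graded piece of $\sS$ is free over $\fo$.

Let $H_{\bd} \in \Ampc(X)$.
After rescaling, the entries of $\bd$ are positive multiples of $2m$.
The ring $\sR := \bigoplus_{j \ge 0} \sS_{j\bd}$ is standard over $\fo$, by the argument with monomials in Lemma \ref{domain}.
We have $\Proj(\sR \otimes_{\fo} \bk) = X$, with $\sO_X(1)$ of class $H_{\bd}$.
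Also, $\sR \otimes_{\fo} \kappa$ is the domain $R$ of Theorem \ref{thm(4)}.
By Proposition \ref{special}, the ring $R$ has a cylindrical element.
Theorem \ref{thm(4)} now gives $b>a$ in type I and $c>\min\{a,b\}$ in type II.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{geometry}, \ref{existence} and \ref{nonexistence}, the assertions hold for all regular parameters with admissible reduction.
It remains to produce such parameters.

Fix a valuation ring $\fo_0$ of $\overline{\bQ} \subset \bk$ with residue field $\overline{\bF}_2$.
The admissible data contain a dense open set $\Theta$ defined over $\overline{\bF}_2$.
In type I, fix a form $P$ over $\fo_0$ whose reduction is the first entry of a point of $\Theta$, and replace $\Theta$ by its fiber over this entry.
By \eqref{F}, passing from $(F,G_1,G_2)$ to $(Q,G_1,G_2)$ is then an affine change of coordinates over $\overline{\bQ}$.
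Let $\theta_1,\dots,\theta_N$ be the coefficients of $(Q,G_1,G_2)$ in type I, and of $Q$ in type II.
They are coordinates on the parameter space, and $\Theta$ is a dense open subset of $\bA^N$ over $\overline{\bF}_2$.

Suppose that the coefficients of the parameters are algebraically independent over $\bQ$.
Then the parameters are regular, and $\theta_1,\dots,\theta_N$ are algebraically independent over $\overline{\bQ}$.
Extend the valuation of $\fo_0$ to $\overline{\bQ}(\theta_1,\dots,\theta_N)$ as the Gauss valuation, and extend it further to $\bk$.
The resulting valuation ring $\fo$ contains the $\theta_i$, and their residues are algebraically independent over $\overline{\bF}_2$.
These residues therefore define a point of $\Theta$, so the reduction at $\fo$ is admissible.

Finally, fix an $\overline{\bF}_2$-point of $\Theta$ and any extension $\fo$ of $\fo_0$ to $\bk$.
The lifts of this point to $\fo_0^N$ have admissible reduction at $\fo$.
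They form a product of infinite subsets of $\overline{\bQ}$, so they are Zariski dense in the parameter space.
By Lemma \ref{geometry}, the regular ones among them are Zariski dense too.
\end{proof}

\end{document}
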